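\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Maximizers for the uniform Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the best constant in the uniform Sobolev inequality of Kenig, Ruiz and Sogge for $-\Delta-z$ is attained, for all admissible exponents on the Sobolev line. In dimensions $n\geq 4$ it exceeds the Hardy--Littlewood--Sobolev constant and is attained at positive energy. In dimension three the two constants agree and there is no maximizer with $z\neq 0$. We also treat first order terms and obtain optimal complex potentials in eigenvalue bounds for Schr\"odinger operators.
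\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$ and let $1<p<q<\infty$ satisfy
\begin{equation}\label{eq:exp}
p<\frac{2n}{n+1}\,,\qquad q>\frac{2n}{n-1}\,,\qquad \frac{2}{n+1}\leq\frac1p-\frac1q\leq\frac2n \,.
\end{equation}
The uniform Sobolev inequality asserts that the resolvent $R(z)=(-\Delta-z)^{-1}$ on $\R^n$ obeys
\begin{equation}\label{eq:krs}
\|R(z)f\|_q\leq C\,|z|^{-\sigma}\|f\|_p\,,\qquad \sigma:=1-\frac n2\Big(\frac1p-\frac1q\Big),
\end{equation}
with $C$ independent of $z\in\C\setminus[0,\infty)$. Kenig, Ruiz and Sogge \cite{KRS} proved this for $q=p'$ and on the Sobolev line $\sigma=0$, where the bound does not involve $z$ at all. The remaining exponents are due to Guti\'errez \cite{Gu}; see also \cite{KwLe}. The inequality is a basic tool in unique continuation, in scattering theory and in the spectral theory of non-self-adjoint operators.

Our subject is the question whether the best constant in \eqref{eq:krs} is attained. To pose it properly one has to include the boundary values of the resolvent. Let
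$$
\Sigma:=\{te^{i\theta}:\ t>0,\ 0\leq\theta\leq 2\pi\}\,,
$$
where $\theta=0$ and $\theta=2\pi$ represent the two distinct points $t+i0$ and $t-i0$. For Schwartz functions $f,g$ the integral $\int gR(z)f\,\ud x$ is holomorphic in the cut plane and extends continuously to $\Sigma$. By \eqref{eq:krs} and density, $R(z)$ is therefore defined from $L^p$ to $L^q$ for all $z\in\Sigma$, and the same statement holds for $f\in L^p$ and $g\in L^{q'}$. (Functions are complex-valued throughout, and \eqref{eq:exp} is always assumed.) We set
$$
N(z):=\sup_{\|f\|_p=1}\|R(z)f\|_q
\qquad\text{and, if $q=p'$,}\qquad
M(z):=\sup_{\|f\|_p=1}\Big|\int_{\R^n} fR(z)f\,\ud x\Big| \,.
$$
The second quantity, in which there is no complex conjugation, is the one that governs eigenvalue bounds. By the maximum principle the best constant in \eqref{eq:krs} is $N(1+i0)$; see Lemma \ref{maxprinc}.

If $\sigma=0$, a maximizing sequence may concentrate at a point, and then it no longer feels the parameter $z$. The relevant threshold is the Hardy--Littlewood--Sobolev constant
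$$
H:=\sup_{\|f\|_p=1}\|(-\Delta)^{-1}f\|_q \,.
$$
Lieb \cite{Li} proved that $H$ is attained by a non-negative, radial, non-increasing function. For $q=p'$ he showed that one can take a multiple of $(1+|x|^2)^{-(n+2)/2}$. For general exponents no formula for the optimizers is known.

Our first main result compares $N(z)$ with $H$. For $n\geq 4$ and $\sigma=0$ put
$$
\beta_*:=\min\Big\{1,\ \frac{n-2}{2}\big(\min\{p',q\}-1\big)-1\Big\}\,,\qquad \theta_*:=\pi-\frac{\pi}{2\beta_*}\,.
$$
It follows from \eqref{eq:exp} that $\beta_*=1$ and $\theta_*=\pi/2$, except when $n=4$ and $\min\{p',q\}<3$. In the exceptional case $\beta_*>2/3$ and $\theta_*>\pi/4$.

\begin{theorem}\label{strict}
Let $\sigma=0$ and $z=te^{i\theta}\in\Sigma$.
\begin{enumerate}
\item[(a)] If $n=3$ or $\re z\leq 0$, then $N(z)=H$ and $N(z)$ is not attained.
\item[(b)] If $n\geq 4$ and $\min\{\theta,2\pi-\theta\}<\theta_*$, then
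\begin{equation}\label{eq:strict}
N(z)>H \,.
\end{equation}
If in addition $q=p'$, then also $M(z)>H$.
\end{enumerate}
\end{theorem}

The second main result shows that concentration is the only obstacle to compactness, as long as one stays off the line $1/p-1/q=2/(n+1)$.

\begin{theorem}\label{exist}
Let $1/p-1/q>2/(n+1)$ and $z\in\Sigma$. If $\sigma=0$, assume \eqref{eq:strict}. Then every normalized maximizing sequence for $N(z)$ has a subsequence which, after translations, converges in $L^p(\R^n)$. Hence $N(z)$ is attained. For $q=p'$ the same holds with $M$ in place of $N$ in both hypothesis and conclusion.
\end{theorem}

The two theorems answer our question.

\begin{corollary}\label{best}
Let $1/p-1/q>2/(n+1)$. The best constant $N(1+i0)$ in \eqref{eq:krs} is attained if and only if $n\geq 4$ or $\sigma>0$. In these cases
\begin{equation}\label{eq:offaxis}
|z|^\sigma N(z)<N(1+i0)\qquad\text{for all}\ z\in\C\setminus[0,\infty)\,,
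\end{equation}
and for $q=p'$ the same inequality holds for $M$.
\end{corollary}

The closest earlier results concern the nonlinear Helmholtz equation. Ev\'equoz and Weth \cite{EvWe} constructed dual ground states for subcritical exponents. Ev\'equoz and Ye\c{s}il \cite{EvYe} treated the critical exponent and found existence for $n\geq 4$ and non-existence for $n=3$, in analogy with the problem of Br\'ezis and Nirenberg \cite{BrNi}. For constant coefficients these works amount to maximizing $\int f\,\re R(1+i0)f\,\ud x$ over real normalized $f$. That supremum involves only the real part of the kernel and only the case $q=p'$, where the concentrating profile is explicit, and it does not give the norm of the resolvent. The identity $N(z)=H$ for $n=3$ comes from a pointwise bound on the kernel, as observed for $q=p'$ by Frank \cite{Fr}. We are not aware of an earlier existence result for maximizers of \eqref{eq:krs} itself.

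\medskip

Kenig, Ruiz and Sogge proved more than \eqref{eq:krs}. For $\sigma=0$ they showed that
\begin{equation}\label{eq:krsfull}
\|u\|_q\leq K\,\|(-\Delta+a\cdot\nabla+b)u\|_p\qquad\text{for all}\ u\in\mathcal S(\R^n),\ a\in\C^n,\ b\in\C\,.
\end{equation}
This includes Carleman inequalities with linear weights. From now on $K$ denotes the best constant in \eqref{eq:krsfull}. For $c\in\R$ let $\Pi_c$ be the Fourier multiplier by the indicator function of $\{\xi_1<c\}$, and let
$$
F_c:=R(1+i0)\,\Pi_c+R(1-i0)\,(1-\Pi_c)\,.
$$
These are right inverses of $-\Delta-1$ whose radiation condition depends on the direction. They go back to Faddeev \cite{Fa}.

\begin{theorem}\label{firstorder}
Let $\sigma=0$. Then $K=\sup_{|c|\leq 1}\|F_c\|_{p\to q}$. If $n\geq 4$, then $K>H$ and there are $c\in[-1,1]$ and $0\not\equiv f\in L^p(\R^n)$ with $\|F_cf\|_q=K\|f\|_p$.
\end{theorem}

We end with an application to Schr\"odinger operators with complex potentials. Extending a one-dimensional result of Abramov, Aslanyan and Davies \cite{AAD}, Frank \cite{Fr} proved that for $0\leq\gamma\leq 1/2$ every eigenvalue $z\in\C\setminus[0,\infty)$ of $-\Delta+V$ satisfies
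\begin{equation}\label{eq:keller}
|z|^\gamma\leq D_{\gamma,n}\int_{\R^n}|V|^{r}\,\ud x\,,\qquad r:=\gamma+\frac n2\,.
\end{equation}
See \cite{FrSi} for embedded eigenvalues. Let $S_n$ be the best constant in $S_n\|u\|_{2n/(n-2)}^2\leq\|\nabla u\|_2^2$. It is shown in \cite{Fr} that the optimal $D_{0,3}$ is $S_3^{-3/2}$, exactly as for real potentials. We will see that the analogous statement is false in every higher dimension.

Take $p=2r/(r+1)$ and $q=p'$, so that \eqref{eq:exp} holds and $\sigma=\gamma/r$. For $z\in\Sigma$ let $\mathcal V(z)$ be the set of $V\in L^r(\R^n)$ for which $u=-R(z)Vu$ has a solution $0\not\equiv u\in L^q(\R^n)$. Since $H^1\subset L^q$ and $L^p\subset H^{-1}$, for $z$ in the cut plane this means precisely that $z$ is an eigenvalue of the operator $-\Delta+V$, defined in the form sense.

\begin{theorem}\label{potentials}
Let $0\leq\gamma<1/2$ and $z\in\Sigma$.
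\begin{enumerate}
\item[(a)] Every $V\in\mathcal V(z)$ satisfies $\|V\|_r\geq 1/M(z)$. Equality holds for some $V\in\mathcal V(z)$ if $\gamma>0$, and also if $\gamma=0$, $n\geq 4$ and $\re z>0$.
\item[(b)] Let $\gamma=0$. There is a $V\in\mathcal V(z)$ with $\|V\|_{n/2}<S_n$ if and only if $n\geq 4$ and $\re z>0$.
\item[(c)] Let $\gamma>0$ or $n\geq 4$. The best constant in \eqref{eq:keller} is $M(1+i0)^r$. With this constant the inequality is strict for all eigenvalues in $\C\setminus[0,\infty)$, and it is an equality for $z=1+i0$ and some $V\in\mathcal V(1+i0)$.
\end{enumerate}
\end{theorem}

Several cases remain open. On the line $1/p-1/q=2/(n+1)$, which corresponds to $\gamma=1/2$, a sequence can also concentrate at points of the unit sphere in Fourier space, as in the Stein--Tomas problem \cite{FrLiSa}, and we cannot exclude this. We do not decide whether $K$ is attained for $n=3$, nor what happens for $\theta_*\leq\theta<\pi/2$ in the exceptional case of Theorem \ref{strict}. Operators with indefinite principal part, which are also covered in \cite{KRS}, are not considered here.

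\medskip

We now describe the proofs. An inequality like \eqref{eq:strict} is usually obtained by inserting a concentrating optimizer and expanding. Here the kernel oscillates and the optimizer is not explicit, and we argue differently. If \eqref{eq:strict} failed, an optimal pair $f,g$ for $H$ would give a positive harmonic function $H-\re\int gR(z)f\,\ud x$ in a sector of opening larger than $\pi$. By Harnack's inequality such a function cannot vanish quickly at the vertex. On the negative axis, however, the kernel is positive, and a rough decay bound for $f$ and $g$ shows that the function does vanish quickly when $n\geq 4$. Thus no computation at positive energy is needed.

Theorem \ref{exist} rests on Lieb's method of the missing mass \cite{Li,BrLi}. The strict inequality produces a non-zero weak limit, which plays the role of the non-vanishing theorem in \cite{EvWe}. The pointwise convergence that the method requires comes from an approximate Euler--Lagrange equation. For Theorem \ref{firstorder} we embed each operator in a holomorphic family whose members share their characteristic set, and apply the maximum principle.


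\section{Proof of the strict inequality \eqref{eq:strict}}

This section contains the proof of Theorem \ref{strict}. We start with a simple lemma, which holds for all exponents in \eqref{eq:exp}. By scaling and complex conjugation,
\begin{equation}\label{eq:scaling}
N(te^{i\theta})=t^{-\sigma}N(e^{i\theta})=t^{-\sigma}N(e^{i(2\pi-\theta)})\,,
\end{equation}
and likewise for $M$. For $z=te^{i\theta}\in\Sigma$ we write $(-z)^\sigma=t^\sigma e^{i\sigma(\theta-\pi)}$.

\begin{lemma}\label{maxprinc}
Let $\|f\|_p=\|g\|_{q'}=1$ and $h(z):=(-z)^\sigma\int gR(z)f\,\ud x$. Then $h(-t)\to 0$ as $t\to\infty$, and for $0\leq\theta<\pi$,
$$
|h(z)|\leq N(e^{i\theta})\qquad\text{if}\ \theta\leq\arg z\leq 2\pi-\theta\,.
$$
Moreover,
\begin{equation}\label{eq:sup}
\sup_{0<\theta<2\pi}N(e^{i\theta})=\lim_{\theta\to 0+}N(e^{i\theta})=N(1+i0)\,.
\end{equation}
If $q=p'$ and $g=f$, all of this holds with $M$ in place of $N$.
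\end{lemma}

\begin{proof}
For Schwartz functions $h(-t)=O(t^{\sigma-1})$, and the first claim follows by density and \eqref{eq:krs}. The function $h$ is bounded and continuous on $\Sigma$ and holomorphic in the interior. By \eqref{eq:scaling} its modulus is at most $N(e^{i\theta})$ on the two boundary rays of the sector, so the second claim is the three lines theorem in the variable $\log z$. Taking $\theta=0$ gives $N(e^{i\theta'})\leq N(1+i0)$ for all $\theta'$. As a supremum of continuous functions, $N$ is lower semicontinuous on $\Sigma$, and \eqref{eq:sup} follows. The proof for $M$ is identical.
\end{proof}

For the rest of this section $\sigma=0$. We denote by $G(x)=c_n|x|^{2-n}$ the kernel of $(-\Delta)^{-1}$. By an \emph{optimal pair} we mean functions $f,g\geq 0$ with $\|f\|_p=\|g\|_{q'}=1$ and $\int g\,(G*f)\,\ud x=H$. The case of equality in H\"older's inequality gives
\begin{equation}\label{eq:el}
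g=(H^{-1}G*f)^{q-1}\,,\qquad f=(H^{-1}G*g)^{p'-1}\,.
\end{equation}
In particular, both functions are positive almost everywhere. By Lieb's theorem there is an optimal pair of radial, non-increasing functions, with $g=f$ if $q=p'$.

\begin{proof}[Proof of Theorem \ref{strict}, part (a)]
If $f,g$ are Schwartz functions and $\hat f$ vanishes near the origin, then $\int gR(tz)f\,\ud x\to\int g\,(G*f)\,\ud x$ as $t\to 0$. By \eqref{eq:scaling} and density, $N(z)\geq H$ for every $z\in\Sigma$.

Write the kernel of $R(z)$ as $\chi G$. If $n=3$, then $\chi(x)=e^{-\sqrt{-z}\,|x|}$ with $\re\sqrt{-z}\geq 0$. If $\re z\leq 0$, the representation of the resolvent by the heat kernel gives
$$
\chi(x)=c_n^{-1}\int_0^\infty e^{\tau z|x|^2}(4\pi\tau)^{-n/2}e^{-1/(4\tau)}\,\ud\tau\,.
$$
In both cases $\chi$ is radial and continuous, $\chi(0)=1$ and $|\chi|\leq 1$. Hence $N(z)=H$.

Suppose that $N(z)$ is attained. Then there are normalized $f,g$ with
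$$
\iint g(x)\chi(x-y)G(x-y)f(y)\,\ud x\,\ud y=H\,.
$$
Consequently $|f|,|g|$ is an optimal pair and $g(x)\chi(x-y)f(y)=|g(x)||f(y)|>0$ almost everywhere. So $\chi(x-y)$ is a product of a function of $x$ and a function of $y$, and therefore
$$
\chi(x-y)\chi(x'-y')=\chi(x-y')\chi(x'-y)\,.
$$
This holds almost everywhere, and by continuity everywhere. The choice $y=x$, $x'=y'=0$ gives $\chi^2\equiv 1$. Thus $\chi\equiv 1$, which is impossible since $z\neq 0$.
\end{proof}

For part (b) we need one fact about optimal pairs. Its proof is deferred to Section~\ref{sec:decay}.

\begin{proposition}\label{moment}
Let $n\geq 4$, $\sigma=0$ and $0<\beta<\beta_*$. If $f,g$ is a radial, non-increasing optimal pair, then
$$
\iint_{\R^n\times\R^n}\frac{g(x)f(y)}{|x-y|^{n-2-2\beta}}\,\ud x\,\ud y<\infty\,.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{strict}, part (b)]
By \eqref{eq:scaling} we may assume that $z=e^{i\theta}$ with $0\leq\theta<\theta_*$. The latter condition says that
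$$
\beta_0:=\frac{\pi}{2(\pi-\theta)}<\beta_*\,.
$$
Let $f,g$ be a radial, non-increasing optimal pair and let $h(\zeta):=\int gR(\zeta)f\,\ud x$. For $t>0$,
$$
H-h(-t)=\int_0^\infty(1-e^{-t\tau})\int_{\R^n} g\,e^{\tau\Delta}f\,\ud x\,\ud\tau>0\,.
$$
Fix $\beta\in(\beta_0,\beta_*)$. As $\beta<1$, we have $1-e^{-t\tau}\leq(t\tau)^\beta$. As $2+2\beta<n$, the kernel of $\int_0^\infty\tau^\beta e^{\tau\Delta}\,\ud\tau$ is a finite multiple of $|x-y|^{2+2\beta-n}$. So Proposition \ref{moment} yields
\begin{equation}\label{eq:upper}
0<H-h(-t)\leq Ct^\beta\qquad\text{for all}\ t>0\,.
\end{equation}

Now suppose that $N(e^{i\theta})\leq H$. By Lemma \ref{maxprinc} the harmonic function $H-\re h$ is non-negative in the sector $\theta<\arg\zeta<2\pi-\theta$. The map $w=(-\zeta)^{\beta_0}$ takes this sector conformally onto the right half-plane. A non-negative harmonic function $U$ in that half-plane satisfies $U(w)\geq w\,U(1)$ for $0<w\leq 1$, by Harnack's inequality. Hence
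$$
H-h(-t)\geq t^{\beta_0}\big(H-h(-1)\big)\qquad\text{for}\ 0<t\leq 1\,.
$$
Since $\beta_0<\beta$, this contradicts \eqref{eq:upper} for small $t$.

If $q=p'$, we take $g=f$. Then the assumption $M(e^{i\theta})\leq H$ is enough to apply Lemma \ref{maxprinc}, and it leads to the same contradiction.
\end{proof}


\section{Existence of a maximizer}

In this section we prove Theorem \ref{exist} and Corollary \ref{best}. We assume $1/p-1/q>2/(n+1)$, which allows us to fix $q_0<q$ such that the pair $(p,q_0)$ also satisfies \eqref{eq:exp}. The transpose of an operator $T$ is defined by $\int gTf\,\ud x=\int fT^tg\,\ud x$. Since the kernel of the resolvent is radial, $R(z)^t=R(z)$.

With Theorem \ref{firstorder} in mind, we let the operator vary along the sequence. Let $z\in\C$ and let $T_k,T:L^p\to L^q$ be bounded operators that commute with translations and have the following properties:
\begin{enumerate}
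\item[(i)] $(-\Delta-z)T_kf=f$ and $(-\Delta-z)T_k^tg=g$ for all $f\in L^p$ and $g\in L^{q'}$;
\item[(ii)] $\sup_k\|T_k\|_{p\to q_0}<\infty$;
\item[(iii)] $T_k\to T$ and $T_k^t\to T^t$ strongly.
\end{enumerate}

\begin{proposition}\label{compact}
Assume \emph{(i)--(iii)}. Let $L>0$, with $L>H$ if $\sigma=0$, and let
$$
\|f_k\|_p=\|g_k\|_{q'}=1\,,\qquad\int_{\R^n} g_kT_kf_k\,\ud x\to L\,.
$$
Suppose that one of the following holds for all $k$:
\begin{enumerate}
\item[(A)] $\|T_k\|_{p\to q}\leq L$;
\item[(B)] $q=p'$, $g_k=f_k$, $T_k^t=T_k$, and $|\int fT_kf\,\ud x|\leq L\|f\|_p^2$ for all $f\in L^p$.
\end{enumerate}
Then there are $x_k\in\R^n$ such that a subsequence of $f_k(\cdot+x_k)$ converges in $L^p$.
\end{proposition}

We first show how the main results follow from it.

\begin{proof}[Proof of Theorem \ref{exist}]
The constant sequence $T_k=R(z)$ satisfies (i)--(iii). If $(f_k)$ is a normalized maximizing sequence for $N(z)$, we choose normalized $g_k$ with $\int g_kR(z)f_k\,\ud x=\|R(z)f_k\|_q$ and use case (A) with $L=N(z)$. For $M(z)$ we multiply $f_k$ by a number of modulus one to make $\int f_kR(z)f_k\,\ud x$ non-negative and use case (B) with $L=M(z)$. These numbers converge along a subsequence.
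\end{proof}

\begin{proof}[Proof of Corollary \ref{best}]
The first assertion is immediate from Theorems \ref{strict} and \ref{exist}. By \eqref{eq:scaling} and \eqref{eq:sup}, the non-strict version of \eqref{eq:offaxis} holds. Suppose that there is equality at a point $z_0$ of the cut plane. If $\sigma=0$, then $N(z_0)=N(1+i0)>H$. So in either case $N(z_0)$ is attained, and for suitable $f,g$ the function $h$ of Lemma \ref{maxprinc} has its maximal modulus $N(1+i0)$ at $z_0$. Then $h$ is a non-zero constant, contradicting $h(-t)\to 0$. The same argument applies to $M$.
\end{proof}

\subsection{Proof of Proposition \ref{compact}}

We write $J_s(a):=|a|^{s-2}\overline a$, with $J_s(0)=0$. For $s>1$ this is a homeomorphism of $\C$. Recall that $1<p,q'<2$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:approxel}
\|T_k^tg_k-LJ_p(f_k)\|_{p'}\to 0\,,\qquad\|T_kf_k-LJ_{q'}(g_k)\|_q\to 0\,.
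\end{equation}
The elementary bound $|a+b|^p\leq|a|^p+p\re(J_p(a)b)+C|b|^p$ implies that for $\|\phi\|_p=1$, $0<t\leq 1/2$ and $j=1,2$,
$$
\|f_k+t\phi\|_p^j\leq 1+jt\re\int J_p(f_k)\phi\,\ud x+Ct^p\,.
$$
In case (A) we insert this into $\re\int g_kT_k(f_k+t\phi)\,\ud x\leq L\|f_k+t\phi\|_p$, and in case (B) into $\re\int(f_k+t\phi)T_k(f_k+t\phi)\,\ud x\leq L\|f_k+t\phi\|_p^2$. Either way,
$$
\re\int\big(T_k^tg_k-LJ_p(f_k)\big)\phi\,\ud x\leq\frac1t\,\Big|L-\int g_kT_kf_k\,\ud x\Big|+Ct^{p-1}\,.
$$
We take the supremum over $\phi$, let $k\to\infty$ and then $t\to 0$. This proves the first half of \eqref{eq:approxel}. The second half is the same statement in case (B), and in case (A) it follows by varying $g_k$ instead.

\emph{Step 2.} We find translations for which the weak limit of $f_k$ is not zero. Let $Y$ be the kernel of $R(-1)$. Then $0\leq Y\leq G$, and $Y\in L^\rho$ for $1\leq\rho<n/(n-2)$. The functions $u_k:=T_kf_k$ are bounded in $L^q$, and by (i),
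\begin{equation}\label{eq:resolvent}
u_k=Y*f_k+(1+z)\,Y*u_k\,.
\end{equation}
Put $w_k:=u_k$ if $\sigma>0$ and $w_k:=u_k-Y*f_k$ if $\sigma=0$. We have $\liminf\|u_k\|_q\geq L$, and for $\sigma=0$ we have $\|Y*f_k\|_q\leq H<L$. Thus in both cases
$$
\kappa:=\liminf_{k\to\infty}\|w_k\|_q>0\,.
$$
By (ii) and \eqref{eq:krs}, the $w_k$ are bounded in $L^{q_0}$.

Let $\eta_\epsilon$ be a standard mollifier. For $\sigma=0$, \eqref{eq:resolvent} and Young's inequality give
$$
\|w_k-\eta_\epsilon*w_k\|_q\leq C\|Y-\eta_\epsilon*Y\|_1\,.
$$
For $\sigma>0$ one has to add $\|Y-\eta_\epsilon*Y\|_\rho$ on the right, where $1/\rho=1-1/p+1/q>(n-2)/n$. We can therefore fix $\epsilon$ such that the left side is at most $\kappa/2$ for all $k$. For large $k$,
$$
(\kappa/4)^q\leq\|\eta_\epsilon*w_k\|_q^q\leq\|\eta_\epsilon*w_k\|_\infty^{q-q_0}\,\|w_k\|_{q_0}^{q_0}\,,
$$
so there are points $x_k$ with $\liminf|(\eta_\epsilon*w_k)(x_k)|>0$. We translate both $f_k$ and $g_k$ so that $x_k=0$, and pass to a subsequence with $f_k\rightharpoonup f$ in $L^p$ and $g_k\rightharpoonup g$ in $L^{q'}$. By (iii), $u_k\rightharpoonup Tf$ in $L^q$. If $f$ were zero, then $w_k\rightharpoonup 0$ in $L^q$ and $(\eta_\epsilon*w_k)(0)\to 0$. Hence $f\not\equiv 0$.

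\emph{Step 3.} Along a further subsequence, $f_k\to f$ and $g_k\to g$ almost everywhere. Indeed, convolution with an integrable function maps weakly convergent sequences in $L^s$, $1<s<\infty$, to convergent sequences in $L^1_{\rm loc}$, as one sees by approximating the kernel by functions in $C_c$. So by \eqref{eq:resolvent} a subsequence of $(u_k)$ converges almost everywhere. By \eqref{eq:approxel} the same is true of $J_{q'}(g_k)$, and hence of $g_k$. The pointwise limit must agree with the weak limit $g$. The same reasoning applied to $T_k^tg_k$ gives the claim for $f_k$.

\emph{Step 4.} Let $A:=\|f\|_p^p\in(0,1]$ and $B:=\|g\|_{q'}^{q'}\in[0,1]$. By Step 3 and the Br\'ezis--Lieb lemma \cite{BrLi},
$$
\|f_k-f\|_p^p\to 1-A\,,\qquad\|g_k-g\|_{q'}^{q'}\to 1-B\,.
$$
By (iii) and weak convergence, the cross terms $\int(g_k-g)T_kf\,\ud x$ and $\int(f_k-f)T_k^tg\,\ud x$ tend to zero. Thus
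$$
\int g_kT_kf_k\,\ud x=\int gT_kf\,\ud x+\int(g_k-g)T_k(f_k-f)\,\ud x+o(1)\,.
$$
We bound both integrals on the right by (A) or (B), divide by $L$, and use $p,q'<2$ to obtain
$$
1\leq A^{\frac1p}B^{\frac1{q'}}+(1-A)^{\frac1p}(1-B)^{\frac1{q'}}\leq\sqrt{AB}+\sqrt{(1-A)(1-B)}\leq 1\,.
$$
Equality in the last step forces $A=B$. Then $A^s+(1-A)^s=1$ with $s=1/p+1/q'>1$, and since $A>0$ this gives $A=1$. Hence $f_k\to f$ in $L^p$. \qed


\section{Decay of the zero energy optimizers}\label{sec:decay}

Here we prove Proposition \ref{moment}. Exact asymptotics for ground states of the system \eqref{eq:el} were found by Hulshof and Van der Vorst \cite{HuVa}. We need only upper bounds, which we derive directly. Interchanging $(f,p)$ and $(g,q')$ if necessary, we may assume that $p'\leq q$. Note that $p'>2$ and $n/p'+n/q=n-2$.

\emph{Step 1. Logarithmic variables.} We regard $f$ and $g$ as functions of the radius and set
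$$
\phi(\tau):=e^{n\tau/p}f(e^\tau)\,,\qquad\psi(\tau):=e^{n\tau/q'}g(e^\tau)\,.
$$
By monotonicity, $\rho^nf(\rho)^p\leq C\int_{\rho/2<|x|<\rho}f^p\,\ud x$, and similarly for $g$. So $\phi$ and $\psi$ are bounded and tend to zero as $\tau\to\infty$. By Newton's theorem,
$$
(G*f)(\rho)=\frac1{n-2}\int_0^\infty\max\{\rho,s\}^{2-n}f(s)\,s^{n-1}\,\ud s\,.
$$
With $c=((n-2)H)^{-1}$, the system \eqref{eq:el} therefore becomes
\begin{equation}\label{eq:log}
\psi=(c\,k*\phi)^{q-1}\,,\qquad\phi=(c\,\check k*\psi)^{p'-1}\,,
\end{equation}
where $k(\tau)=e^{-n\tau/p'}$ for $\tau\geq 0$, $k(\tau)=e^{n\tau/q}$ for $\tau\leq 0$, and $\check k(\tau)=k(-\tau)$. We choose the representatives for which \eqref{eq:log} holds at every point. Both kernels are bounded by $e^{-\delta|\tau|}$, where $\delta:=n/q$.

\emph{Step 2. Some exponential decay.} Let $m:=\phi+\psi$. The convolutions in \eqref{eq:log} tend to zero at $+\infty$ and both powers exceed one. Hence there is a $\tau_0$ such that
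$$
m(\tau)\leq\frac\delta8\int_\R e^{-\delta|\tau-s|}m(s)\,\ud s\leq\frac12\,m^*(\tau)\qquad\text{for}\ \tau\geq\tau_0\,,
$$
where $m^*(\tau):=\sup_se^{-\delta|\tau-s|/2}m(s)$. Since $m^*(s)\leq e^{\delta|\tau-s|/2}m^*(\tau)$, the points $s\geq\tau_0$ contribute at most $m^*(\tau)/2$ to the supremum that defines $m^*(\tau)$. They can thus be omitted, and
$$
m(\tau)\leq m^*(\tau)\leq\|m\|_\infty\,e^{-\delta(\tau-\tau_0)/2}\qquad\text{for}\ \tau\geq\tau_0\,.
$$

\emph{Step 3. The rates.} Let $\lambda$ be the supremum of all $\ell$ such that $\phi(\tau)=O(e^{-\ell\tau})$ as $\tau\to\infty$, and let $\mu$ be the corresponding number for $\psi$. By Step 2, $\lambda,\mu\in(0,\infty]$. From \eqref{eq:log} we read off
$$
\mu\geq(q-1)\min\{\lambda,\delta\}\,,\qquad\lambda\geq(p'-1)\min\{\mu,\delta\}\,.
$$
Thus $\min\{\lambda,\mu\}>\min\{\lambda,\mu,\delta\}$, which means that $\lambda,\mu>\delta$. In turn, $\lambda\geq(p'-1)\delta$. Now $n/q'+\delta=n$ and $n/p+(p'-1)\delta=(p'-1)(n-2)$. So for $|x|\geq 1$, some $\epsilon_0>0$ and every $\epsilon>0$,
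\begin{equation}\label{eq:decay}
g(x)\leq C|x|^{-n-\epsilon_0}\,,\qquad f(x)\leq C_\epsilon|x|^{-(p'-1)(n-2)+\epsilon}\,.
\end{equation}
In particular, $g\in L^1(\R^n)$.

\emph{Step 4. Conclusion.} Let $\alpha:=2+2\beta$. The assumption $0<\beta<\beta_*$ gives $2<\alpha<n$ and $\alpha<(p'-1)(n-2)$. The part of the double integral with $|y|\leq 2$ is finite, because $|x-y|^{\alpha-n}\leq 1+|x-y|^{2-n}$. For $|y|\geq 2$ we have
$$
\int_{\R^n}|x-y|^{\alpha-n}g(x)\,\ud x\leq C|y|^{\alpha-n}\,.
$$
Here we used $g\in L^1$ where $|x-y|\geq|y|/2$, and $g(x)\leq C|y|^{-n}$ elsewhere. By \eqref{eq:decay}, $|y|^{\alpha-n}f(y)$ is integrable over $|y|\geq 2$. This proves the proposition. \qed


\section{The case of a first order term}

This section is devoted to Theorem \ref{firstorder}, so $\sigma=0$. We use two standard facts, valid for $1<s<\infty$.

First, $\Pi_c=e^{icx_1}\Pi_0e^{-icx_1}$ is bounded on $L^s$ by the theorem of M.~Riesz. The formula shows that its norm does not depend on $c$ and that it is strongly continuous in $c$.

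Second, if $E\subset\R$ is finite, the functions with Fourier transform in $C_c^\infty(\{\xi_1\notin E\})$ are dense in $L^s$ and in $W^{2,s}$. Indeed, by Young's inequality in the variable $x_1$, a smooth Fourier cut-off to $|\xi_1-c|\lesssim\epsilon$ maps a fixed Schwartz function to one of norm $O(\epsilon^{1-1/s})$.

Since the multiplier of $R(1+i0)-R(1-i0)$ is supported on the unit sphere, the second fact shows that $F_c=R(1+i0)$ for $c\geq 1$ and $F_c=R(1-i0)$ for $c\leq-1$. Hence
$$
K':=\sup_{|c|\leq 1}\|F_c\|_{p\to q}=\sup_{c\in\R}\|F_c\|_{p\to q}
$$
is finite, and $K'\geq N(1+i0)\geq H$.

\begin{proof}[Proof of Theorem \ref{firstorder}]
\emph{Step 1. Normal form.} The operator in \eqref{eq:krsfull} has symbol $|\xi|^2+ia\cdot\xi+b$. Rotations and translations in $\xi$ do not affect the inequality. If $\re a=0$, a translation turns the symbol into $|\xi|^2-z$ with $z\in\C$. For Schwartz functions $u=R(z)(-\Delta-z)u$, where either boundary value may be used if $z>0$, and where $R(0)=(-\Delta)^{-1}$. So by \eqref{eq:sup} the inequality holds in this case with constant $K'$.

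If $\re a\neq 0$, a rotation and a translation bring the symbol into the form
$$
P_\zeta(\xi)=|\xi|^2+2\zeta\xi_1-\mu\,,\qquad\im\zeta>0\,,\quad\mu\in\R\,.
$$
We keep $\mu$ fixed and let $\zeta$ vary.

\emph{Step 2. Proof that $K=K'$.} Let $\Omega:=\{\xi:\ \xi_1\neq 0,\ \xi_1^2\neq-\mu\}$. On this set
$$
P_\zeta(\xi)=2\xi_1\big(\zeta-\Phi(\xi)\big)\,,\qquad\Phi(\xi):=\frac{\mu-|\xi|^2}{2\xi_1}\,,
$$
and $\nabla\Phi\neq 0$. Let $\hat f\in C_c^\infty(\Omega)$ and $g\in\mathcal S(\R^n)$. By the coarea formula there is an $\omega\in C_c^\infty(\R)$ with
$$
h(\zeta):=\int_{\R^n}g\,P_\zeta(D)^{-1}f\,\ud x=\int_\R\frac{\omega(s)}{\zeta-s}\,\ud s\,.
$$
Thus $h$ is holomorphic in the upper half-plane, continuous up to the real axis, and vanishes at infinity. Its boundary value at $c\in\R$ is given by the multiplier
$$
\frac{1}{2\xi_1(c-\Phi(\xi)+i0)}=\frac{1}{|\xi+ce_1|^2-(\mu+c^2)+i0\operatorname{sgn}\xi_1}\,.
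$$
If $\mu+c^2=\ell^2$ with $\ell>0$, then after a translation and a dilation this is the multiplier of $F_{c/\ell}$. The dilation does not change the norm, because $\sigma=0$. If $\mu+c^2\leq 0$, it is a translate of the multiplier of $R(\mu+c^2)$, whose norm is $H$. By the maximum principle,
$$
|h(\zeta)|\leq K'\|f\|_p\|g\|_{q'}\qquad\text{for}\ \im\zeta>0\,.
$$
This says that $\|u\|_q\leq K'\|P_\zeta(D)u\|_p$ whenever $\hat u\in C_c^\infty(\Omega)$. Such $u$ are dense in $W^{2,p}$, which embeds into $L^q$. Together with Step 1 we get $K\leq K'$.

Conversely, let $|c|\leq 1$ and $\mu=1-c^2$. Inequality \eqref{eq:krsfull}, applied to the Schwartz function $P_\zeta(D)^{-1}f$, gives $|h(\zeta)|\leq K\|f\|_p\|g\|_{q'}$. Letting $\zeta\to c$ and using density, we find $\|F_c\|_{p\to q}\leq K$.

\emph{Step 3. Attainment.} Let $n\geq 4$. Then $K\geq N(1+i0)>H$ by Theorem \ref{strict}. Choose $c_k\to c$ in $[-1,1]$ and normalized $f_k,g_k$ with $\int g_kF_{c_k}f_k\,\ud x\to K$. We claim that $T_k=F_{c_k}$ and $T=F_c$ satisfy (i)--(iii) with $z=1$. For the operators themselves this follows from \eqref{eq:krs} and the properties of $\Pi_c$. For the transposes we note that $F_c^t$ is $F_c$ conjugated by the reflection $x\mapsto-x$, and that the pair $(q',p')$ satisfies \eqref{eq:exp} as well.

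Case (A) of Proposition \ref{compact} with $L=K$ now shows that, after translations and along a subsequence, $f_k\to f$ in $L^p$. Then $\|f\|_p=1$ and $\|F_cf\|_q=K$.
\end{proof}


\section{Optimal complex potentials}

It remains to prove Theorem \ref{potentials}. Recall that $q=p'$ and $1/p-1/q=1/r$, which exceeds $2/(n+1)$ because $\gamma<1/2$. For $\gamma=0$ we have $H=1/S_n$ by duality.

\begin{proof}[Proof of Theorem \ref{potentials}]
(a) The lower bound is a version of the Birman--Schwinger argument in \cite{Fr}. Let $u=-R(z)Vu$ with $u\not\equiv 0$, and consider the bounded operator $A:=|V|^{1/2}R(z)|V|^{1/2}$ on $L^2$. The function $\psi:=|V|^{1/2}u\in L^2$ is not zero and satisfies $\psi=-A(e^{i\arg V}\psi)$. Hence $\|A\|\geq 1$. On the other hand, H\"older's inequality gives
$$
|Q(\phi)|\leq M(z)\|V\|_r\|\phi\|_2^2\,,\qquad\text{where}\ Q(\phi):=\int\phi A\phi\,\ud x\,.
$$
Since $A^t=A$, we have $4\int\phi_1A\phi_2\,\ud x=Q(\phi_1+\phi_2)-Q(\phi_1-\phi_2)$. The parallelogram law then gives $\|A\|\leq M(z)\|V\|_r$, and so $\|V\|_r\geq 1/M(z)$.

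Under the stated conditions, Theorems \ref{strict} and \ref{exist} provide an $f$ with $\|f\|_p=1$ and $\int fR(z)f\,\ud x=M(z)$. (For $\gamma=0$ note that $\theta_*=\pi/2$ when $q=p'$.) Applying \eqref{eq:approxel} to the constant sequence, we see that
$$
u:=R(z)f=M(z)\,|f|^{p-2}\overline f\,.
$$
Define $V:=-M(z)^{-1}|f|^{-p}f^2$ where $f\neq 0$, and $V:=0$ elsewhere. Then $Vu=-f$, so $V\in\mathcal V(z)$. Since $(2-p)r=p$, we have $\|V\|_r=1/M(z)$.

(b) If $n\geq 4$ and $\re z>0$, the potential just constructed has norm $1/M(z)<1/H=S_n$. Otherwise $M(z)\leq N(z)=H$ by Theorem \ref{strict}, and every $V\in\mathcal V(z)$ has norm at least $S_n$.

(c) By part (a) and \eqref{eq:scaling}, every $V\in\mathcal V(te^{i\theta})$ satisfies
$$
t^\gamma\leq M(e^{i\theta})^r\int_{\R^n}|V|^r\,\ud x\,,
$$
and equality occurs for some $V$ whenever $0\leq\theta<\pi/2$. By Corollary \ref{best}, $M(e^{i\theta})<M(1+i0)$ for $0<\theta<2\pi$. By \eqref{eq:sup}, $M(e^{i\theta})\to M(1+i0)$ as $\theta\to 0$. These facts give all three assertions.
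\end{proof}


\begin{thebibliography}{99}

\bibitem{AAD} A. A. Abramov, A. Aslanyan, E. B. Davies, \emph{Bounds on complex eigenvalues and resonances}. J. Phys. A \textbf{34} (2001), 57--72.

\bibitem{BrLi} H. Br\'ezis, E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}. Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BrNi} H. Br\'ezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}. Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{EvWe} G. Ev\'equoz, T. Weth, \emph{Dual variational methods and nonvanishing for the nonlinear Helmholtz equation}. Adv. Math. \textbf{280} (2015), 690--728.

\bibitem{EvYe} G. Ev\'equoz, T. Ye\c{s}il, \emph{Dual ground state solutions for the critical nonlinear Helmholtz equation}. Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 1155--1186.

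\bibitem{Fa} L. D. Faddeev, \emph{Inverse problem of quantum scattering theory. II}. J. Soviet Math. \textbf{5} (1976), 334--396.

\bibitem{Fr} R. L. Frank, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials}. Bull. Lond. Math. Soc. \textbf{43} (2011), 745--750.

\bibitem{FrLiSa} R. L. Frank, E. H. Lieb, J. Sabin, \emph{Maximizers for the Stein--Tomas inequality}. Geom. Funct. Anal. \textbf{26} (2016), 1095--1134.

\bibitem{FrSi} R. L. Frank, B. Simon, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials. II}. J. Spectr. Theory \textbf{7} (2017), 633--658.

\bibitem{Gu} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the Ginzburg--Landau equation}. Math. Ann. \textbf{328} (2004), 1--25.

\bibitem{HuVa} J. Hulshof, R. C. A. M. Van der Vorst, \emph{Asymptotic behaviour of ground states}. Proc. Amer. Math. Soc. \textbf{124} (1996), 2423--2431.

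\bibitem{KRS} C. E. Kenig, A. Ruiz, C. D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}. Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{KwLe} Y. Kwon, S. Lee, \emph{Sharp resolvent estimates outside of the uniform boundedness range}. Comm. Math. Phys. \textbf{374} (2020), 1417--1467.

\bibitem{Li} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}. Ann. of Math. (2) \textbf{118} (1983), 349--374.

\end{thebibliography}

\end{document}
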